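# Graded twisted Calabi–Yau algebras: a vanishing criterion and the possible degree zero parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes and Rogalski proved that a locally finite graded algebra $A$, with semisimple quotient $S$, is twisted Calabi–Yau of dimension $d$ if and only if $S$ is separable, $A$ has global dimension $d$, and $\mathrm{Ext}^*_A(S,A)$ is an invertible $S$-bimodule placed in degree $d$. We remove the invertibility hypothesis. Finite-dimensionality suffices, and for noetherian algebras the vanishing of the other Ext groups alone suffices. For indecomposable algebras, vanishing is needed only in every second degree. We then show that every finite-dimensional algebra of finite global dimension is the degree zero part of a generalized Artin–Schelter regular algebra. We also determine, for every $d\ge1$, the degree zero parts of the locally finite graded Calabi–Yau algebras of dimension $d$.

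## 1. Introduction

Let $k$ be any field. A *graded algebra* is a nonzero $\mathbb N$-graded $k$-algebra $A$ with every $A_n$ finite-dimensional. We write $J$ for its graded Jacobson radical, $S=A/J$, and $\operatorname{gldim}A$ for its graded global dimension.

The algebra $A$ is *homologically smooth* if it has a finite resolution by finitely generated projective modules over $A^e=A\otimes_k A^{op}$. It is *twisted Calabi–Yau of dimension $d$* if, in addition, $\mathrm{Ext}^i_{A^e}(A,A^e)$ is zero for $i\ne d$ and is an invertible bimodule for $i=d$. It is *Calabi–Yau* if this bimodule is isomorphic to $A$, ignoring the grading.

We call $A$ *AS regular of dimension $d$* if $\operatorname{gldim}A=d$ and $\mathrm{RHom}_A(-,A)[d]$ induces a bijection between the isomorphism classes of graded simple left and right modules. This is "generalized AS regular" in [RR]. By [RR, Theorem 5.2], the second condition is equivalent to the following: $\mathrm{Ext}^i_A(S,A)=0$ for $i\neq d$, and $\mathrm{Ext}^d_A(S,A)$ is an invertible $S$-bimodule.

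### Known results

**Theorem (Reyes–Rogalski [RR, Theorem 5.15]).** *A graded algebra is twisted Calabi–Yau of dimension $d$ if and only if it is AS regular of dimension $d$ and $S$ is separable over $k$.*

This extends the connected case [RRZ, Lemma 1.2] and builds on [MVS, MM]. Li and Wu [LW] have since developed the theory for bounded below $\mathbb Z$-gradings and given further equivalent forms of regularity. Wu and Yi [WY] give numerical criteria for noetherian algebras that have a balanced dualizing complex and semisimple $A_0$.

To my knowledge, the existing criteria for non-connected algebras either prescribe the duality on simple modules in some form, or assume noetherianity together with further conditions. For connected algebras, the invertibility can be recovered by a one-variable Hilbert series computation in the style of Stephenson and Zhang [SZ], and I claim no novelty in that case. Farrell [Fa] proved a related result for groups.

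Reyes and Rogalski also ask which finite-dimensional algebras occur as $A_0$ for an AS regular algebra $A$ of dimension $d$ [RR, §5.3]. They settle $d=0$ and, for twisted Calabi–Yau algebras, $d=1$. In higher dimensions, $(d-1)$-representation infinite algebras are known to occur [Ke, MM, HIO]. For a general smooth algebra, Keller's Calabi–Yau completion [Ke] is only a dg algebra.

### New results

**Theorem A.** *Let $A$ be a graded algebra of finite global dimension. Suppose that $\mathrm{Ext}^i_A(S,A)$ vanishes for all odd $i$, or for all even $i$. Suppose also that one of the following holds:*

- **(F1)** *every $\mathrm{Ext}^i_A(S,A)$ is finite-dimensional;*
- **(F2)** *$A$ is left and right noetherian;*
- **(F3)** *$A$ is semiprime and noetherian on one side.*

*Then $A$ is a finite product of AS regular algebras.*

Only left modules appear in the hypotheses on Ext. Under (F2) and (F3), no $\chi$-condition or balanced dualizing complex is assumed. The Reyes–Rogalski theorem improves as follows.

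**Theorem B.** *For a graded algebra $A$ and $d\ge 0$, the following are equivalent.*

- **(a)** *$A$ is twisted Calabi–Yau of dimension $d$.*
- **(b)** *$S$ is separable, $\operatorname{gldim}A=d$, $\mathrm{Ext}^i_A(S,A)=0$ for $i<d$, and $\mathrm{Ext}^*_A(S,A)$ is finite-dimensional.*
- **(c)** *$A$ is homologically smooth, $\mathrm{Ext}^i_{A^e}(A,A^e)=0$ for $i\ne d$, and $\mathrm{Ext}^d_{A^e}(A,A^e)$ is projective and finitely generated as a left $A$-module.*

*Under (F2) or (F3), one may delete finite-dimensionality from (b) and finite generation from (c). If $A$ is indecomposable as a ring, the vanishing in (b) is needed only for $i\not\equiv d \pmod 2$.*

Thus a noetherian graded algebra with $S$ separable is twisted Calabi–Yau exactly when its global dimension is finite and equals its depth, $\min\{i:\mathrm{Ext}^i_A(S,A)\ne0\}$.

The Reyes–Rogalski theorem forces $A_0$ to have finite global dimension and separable semisimple quotient. Our last result shows that there is no other restriction.

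**Theorem C.** *Let $B\neq0$ be a finite-dimensional algebra and let $d\ge1$.*

1. *If $\operatorname{gldim}B<d$, there is an AS regular algebra $A$ of dimension $d$ with $A_0\cong B$. Consequently, $B$ is the degree zero part of some AS regular algebra if and only if $\operatorname{gldim}B<\infty$.*
2. *There is a graded algebra $A$ that is Calabi–Yau of dimension $d$ with $A_0\cong B$ if and only if $B/\operatorname{rad}B$ is separable and $\operatorname{gldim}B<d$.*

One always has $\operatorname{gldim}A_0\le \operatorname{gldim}A$ [RR, Lemma 3.23]. For fixed $d$, Theorem C therefore answers the question of Reyes and Rogalski except when $\operatorname{gldim}B=d$. That borderline case is settled here only for Calabi–Yau algebras.

## 2. Conventions and a finiteness lemma

Modules are graded, and are left modules unless stated otherwise. We put $M(a)_n=M_{a+n}$. We write $M^*$ for the graded $k$-dual and $h(M)=\sum_n \dim_k (M_n)t^n$ for the Hilbert series.

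Hom and Ext denote the graded versions, summed over all internal degrees. They embed in the ungraded versions, so the theorems also hold with ungraded Ext in the hypotheses.

A module is *perfect* if it has a finite resolution by finitely generated projectives. For a perfect first argument, graded and ungraded Ext agree and commute with direct sums. The functor $\mathrm{RHom}_A(-,A)$ is a duality between perfect complexes of left and of right modules.

Choose orthogonal primitive idempotents $e_1,\dots,e_n\in A_0$ such that the modules $L_i=Se_i$ represent the simple $S$-modules without repetition. Put $R_i=e_iS$ and $\delta_i=\dim_k e_iSe_i$. Then $e_jL_i$ and $R_ie_j$ have dimension $\delta_i$ if $j=i$, and vanish otherwise. There are integers $r_j\geq 1$ such that $\dim M=\sum_j r_j\dim Me_j$ for every right module $M$.

We use the following standard facts [RR, §2.1, Proposition 3.18, Lemma 4.3].

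- A bounded below, locally finite module has a minimal projective resolution. Its terms are bounded below, locally finite direct sums of modules $Ae_j(-a)$. The module is projective if $\mathrm{Tor}_1^A(S,-)$ vanishes on it.
- $\operatorname{gldim}A$ is the projective dimension of $S$ on either side. Moreover, $S$ is perfect on one side if and only if it is perfect on the other.
- If $M\ne0$ is perfect, then $\operatorname{pd}M=\max\{s:\mathrm{Ext}^s_A(M,A)\ne0\}$.

The next lemma is a variant of [MM, Proposition 3.4].

**Lemma 2.1.** *If $\operatorname{gldim}A<\infty$ and one of (F1)–(F3) holds, then $S$ is perfect.*

*Proof.* This is clear if $A$ is noetherian on one side, so assume (F1). Let $P_\bullet$ be the minimal resolution of $S$, and put $I_s=A^*\otimes_AP_s$. The graded dual of $I_\bullet$ is $\mathrm{Hom}_A(P_\bullet,A)$, so $I_\bullet$ has finite-dimensional homology. By minimality, the subspace $S^*\otimes_AP_s\subseteq I_s$ consists of cycles.

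We show by descending induction that $P_s$ is finitely generated. It is zero for large $s$. If $P_{s+1}$ is finitely generated, then $I_{s+1}$ is bounded above in internal degree. Hence so are the cycles in $I_s$, and so is $S^*\otimes_AP_s$.

A summand $Ae_j(-a)$ of $P_s$ contributes a nonzero subspace of degree $a$ to $S^*\otimes_AP_s$. The shifts $a$ are therefore bounded above. As $P_s$ is bounded below and locally finite, it has only finitely many summands. ∎

## 3. Proof of Theorem A

Since $\dim A_0<\infty$, the algebra $A$ is a finite product of indecomposable graded algebras. The hypotheses pass to the factors, so we assume that $A$ is indecomposable. By Lemma 2.1, each $L_i$ is perfect. Put $\varepsilon=1$ if the odd Ext groups vanish, and $\varepsilon=-1$ if the even ones vanish.

### 3.1. Two matrix identities

Define $n\times n$ matrices of Laurent series by
$$H_{ij}=h(e_iAe_j),\qquad N_{ij}=\frac1{\delta_i}\sum_s h\big(\mathrm{Ext}^s_A(L_i,A)e_j\big).$$
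The division algebra $e_iSe_i$ acts on $L_i$ by endomorphisms. It therefore acts on each homogeneous component of $\mathrm{Ext}^s_A(L_i,A)e_j$, whose dimension is thus divisible by $\delta_i$. So the entries of $N$ have nonnegative integer coefficients. The same is true of $H-I$.

For a matrix $X$ over $\mathbb Q(t)$, write $X^\dagger=X(t^{-1})^T$.

**Lemma 3.1.** *The matrices $H$ and $N$ are expansions of invertible matrices over $\mathbb Q(t)$, and $H^{-1}$ has entries in $\mathbb Q[t]$. Over $\mathbb Q(t)$ we have*
$$H=\varepsilon H^\dagger N,\tag{1}$$
$$H=N^\dagger HN.\tag{2}$$

*Proof.* Let $\beta^i_{s,j,a}$ be the multiplicity of $Ae_j(-a)$ in the $s$-th term of the minimal resolution $P^i_\bullet$ of $L_i$. Put
$$G_{ij}=\delta_i^{-1}\sum_{s,a}(-1)^s\beta^i_{s,j,a}\,t^a\in\mathbb Q[t].$$
The Euler characteristics of the complexes $e_lP^i_\bullet$ give $GH^T=I$. Since $\mathrm{Hom}_A(Ae_j(-a),A)=e_jA(a)$, those of the complexes $\mathrm{Hom}_A(P^i_\bullet,A)e_l$ give
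$$G(t^{-1})H=\varepsilon N.\tag{3}$$
This proves the first assertions. As $G(t^{-1})=(H^\dagger)^{-1}$, equation (3) is equivalent to (1). Applying $\dagger$ to (1) gives $H^\dagger=\varepsilon N^\dagger H$, and substituting this in (1) gives (2). ∎

For algebras already known to be twisted Calabi–Yau, such identities appear in [RR2, Propositions 4.2 and 6.4]. Here we use them to determine the unknown matrix $N$.

### 3.2. The entries of $N$ are Laurent polynomials

Under (F1) there is nothing to prove, so assume (F2) or (F3).

By Stephenson and Zhang [SZ], a locally finite graded algebra that is noetherian on one side has subexponential growth. The entries of $H$ therefore converge for $0<t<1$. By (3), so do those of $N$.

Let $f\neq0$ be a rational Laurent series with nonnegative integer coefficients that converges on $(0,1)$. As $t\to1^-$, the value $f(t)$ tends to the sum of the coefficients, which may be infinite. Hence
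$$f(t)\sim c\,(1-t)^{-\omega(f)}$$
for some $c>0$ and some integer $\omega(f)\ge0$. Moreover, $\omega(f)=0$ exactly when $f$ is a Laurent polynomial. The rational function $f(t^{-1})$ satisfies
$$f(t^{-1})\sim(-1)^{\omega(f)}c\,(1-t)^{-\omega(f)}.\tag{4}$$
Put $\omega(0)=-\infty$, $g_{ij}=\omega(H_{ij})$ and $g_i=g_{ii}$.

**Lemma 3.2.** *We have $g_{ij}\le\min(g_i,g_j)$ for all $i,j$.*

*Proof.* Assume (F2). A left $e_iAe_i$-submodule $Y\subseteq e_iAe_j$ is recovered from the left ideal $AY$ as $e_iAY$. So $e_iAe_j$ is a finitely generated left $e_iAe_i$-module, which gives $g_{ij}\le g_i$. The inequality $g_{ij}\le g_j$ is symmetric.

Assume (F3). By Goldie's theorem, $A$ embeds in a semisimple artinian ring. It therefore satisfies the descending chain condition on left annihilators and on right annihilators.

If $x\in e_iAe_j$ and $x\,e_jAe_i=0$, then $xAx=0$, so $x=0$. By the chain condition, there are finitely many homogeneous $u_s\in e_jAe_i$ such that $x\mapsto(xu_s)_s$ is injective on $e_iAe_j$. This embeds $e_iAe_j$ in a finite sum of shifts of $e_iAe_i$, so $g_{ij}\le g_i$. Multiplying on the other side gives $g_{ij}\le g_j$. ∎

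**Proposition 3.3.** *All entries of $N$ are Laurent polynomials.*

*Proof.* Put $b_j=\sum_lN_{jl}$, which is nonzero because $N$ is invertible. Let $p_j=\omega(b_j)$, and suppose that some $p_j$ is positive. Put
$$\mu=\max\{g_j+p_j: p_j>0\}.$$
Among the indices $j$ with $p_j>0$ and $g_j+p_j=\mu$, choose $i$ with $g_i$ smallest. Note that $\mu>g_i$.

Summing row $i$ of (1) gives
$$\sum_lH_{il}(t)=\varepsilon\sum_jH_{ji}(t^{-1})\,b_j(t).\tag{5}$$
By Lemma 3.2, the left side has pole order at most $g_i$ at $t=1$. The $j$-th term on the right has pole order $g_{ji}+p_j$. There are two cases.

- If $p_j=0$, this order is at most $g_i$, which is less than $\mu$.
- If $p_j>0$, it is at most $g_j+p_j\le\mu$. If it equals $\mu$, then $g_{ji}=g_j$ and $g_j+p_j=\mu$. The choice of $i$ then gives $g_j\ge g_i$, while Lemma 3.2 gives $g_{ji}\le g_i$. So $g_{ji}=g_i$.

By (4), all terms of pole order $\mu$ have leading coefficients of the same sign $(-1)^{g_i}$. The term $j=i$ is one of them. So the right side of (5) has pole order $\mu>g_i$, a contradiction. ∎

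### 3.3. Positivity

We return to the general case, where we now know that $N$ has Laurent polynomial entries. For $n=1$, equation (2) immediately makes $N$ a power of $t$. For $n>1$, taking determinants only shows that $N(1)$ is invertible over $\mathbb Z$, and we need the positivity of $H$.

**Proposition 3.4.** *The matrix $N(1)$ is a permutation matrix.*

*Proof.* Taking determinants in (2) gives $\det N(t^{-1})\det N(t)=1$. Hence $\det N(1)=\pm1$.

Iterating (2) gives $(N^r)^\dagger HN^r=H$ for all $r\geq 1$. Since $N$ and $N^\dagger$ have Laurent polynomial entries, this is also an identity of Laurent series. Therefore
$$H-(N^r)^\dagger N^r=(N^r)^\dagger(H-I)N^r$$
has nonnegative coefficients.

The constant term of $\operatorname{tr}\big((N^r)^\dagger N^r\big)$ is the sum of the squares of all coefficients of all entries of $N^r$. This sum is thus at most $\operatorname{tr}H(0)$. The coefficients are nonnegative integers, so the sum of the entries of $N(1)^r$ is also at most $\operatorname{tr}H(0)$, for every $r$.

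Hence the invertible matrix $N(1)$ has only finitely many distinct powers, and so has finite order. Its inverse is then a nonnegative integer matrix. A nonnegative integer matrix with nonnegative integer inverse is a permutation matrix. ∎

Let $\sigma$ be the permutation with $N_{i,\sigma(i)}\neq0$, and write $N_{i,\sigma(i)}=t^{-\ell_i}$. By the definition of $N$, there is exactly one $s=d_i$ for which $M=\mathrm{Ext}^s_A(L_i,A)$ is nonzero. It satisfies $Me_j=0$ for $j\ne\sigma(i)$, and $\dim Me_{\sigma(i)}=\delta_i$.

So $M$ is finite-dimensional, of length $\delta_i/\delta_{\sigma(i)}$. These lengths are positive integers whose product over all $i$ is $1$, so they all equal $1$. Thus, using biduality for the second formula,
$$\mathrm{RHom}_A(L_i,A)\cong R_{\sigma(i)}(\ell_i)[-d_i],\qquad \mathrm{RHom}_{A^{op}}(R_{\sigma(i)},A)\cong L_i(\ell_i)[-d_i].\tag{6}$$
In particular $d_i=\operatorname{pd}L_i$.

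### 3.4. The $d_i$ are equal

Let $d=\max_i d_i=\operatorname{gldim}A$ and $\Lambda=\{i:d_i=d\}$. For $i\in\Lambda$ and $j\notin\Lambda$, duality and (6) give, up to an internal shift,
$$\mathrm{Ext}^1_A(L_i,L_j)\cong\mathrm{Ext}^{1+d_j-d}_{A^{op}}(R_{\sigma(j)},R_{\sigma(i)})=0.\tag{7}$$
The vanishing holds because $1+d_j-d\le0$ and $\sigma(j)\ne\sigma(i)$.

We claim that $e_jAe_i=0$ whenever $i\in\Lambda$ and $j\notin\Lambda$. Otherwise $Ae_i$ has a finite-dimensional quotient with a composition factor indexed outside $\Lambda$. Take such a quotient $X$ of least length, and a simple submodule $L\subseteq X$. Then all composition factors of $X/L$ are indexed in $\Lambda$, and $L$ is not. By (7), $L$ is a direct summand of $X$. This is impossible, since $X/JX\cong L_i$.

By the claim, the minimal resolution of $L_i$ for $i\in\Lambda$ involves only shifts of $Ae_l$ with $l\in\Lambda$. The module $R_{\sigma(i)}(\ell_i)$ is a quotient of the dual of its last term, so $\sigma(i)\in\Lambda$. Hence $\sigma(\Lambda)=\Lambda$.

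By (6), $\Lambda$ is therefore also the set of $i$ with $\operatorname{pd}R_i=d$. The same argument for $A^{op}$ now gives $e_iAe_j=0$ for $i\in\Lambda$ and $j\notin\Lambda$.

Since $A$ is indecomposable, $\Lambda=\{1,\dots,n\}$. Now (6) says that $A$ is AS regular of dimension $d$. This proves Theorem A. ∎

## 4. Proof of Theorem B, and sharpness

**(a)⇒(c).** An invertible bimodule is finitely generated and projective on each side.

**(c)⇒(b).** Smoothness implies that $S$ is separable and perfect [RR, Theorem 3.10]. By [RR, Lemma 5.9] and the isomorphism $S^*\cong S$,
$$\mathrm{RHom}_A(S,A)\cong S\otimes^L_A\mathrm{RHom}_{A^e}(A,A^e).$$
Put $U=\mathrm{Ext}^d_{A^e}(A,A^e)$. As $U$ is left projective, the right side is $(S\otimes_AU)[-d]$. This gives the vanishing in (b), and also $\operatorname{pd}S=d$. If $U$ is finitely generated on the left, then $S\otimes_AU$ is finite-dimensional.

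**(b)⇒(a).** By Theorem A, $A$ is a product of AS regular algebras. A factor of dimension $d'$ contributes a nonzero summand to $\mathrm{Ext}^{d'}_A(S,A)$, so all factors have dimension $d$. Thus $A$ is AS regular of dimension $d$, and the Reyes–Rogalski theorem gives (a).

The finiteness conditions were used only to supply (F1), so (F2) or (F3) can replace them. If $A$ is indecomposable, there is a single factor, and Theorem A needs only the parity condition. ∎

Neither the vanishing nor the finiteness hypothesis of Theorem A can be dropped.

**Example 4.1.** A non-semisimple finite-dimensional algebra of finite global dimension satisfies (F1) and (F2). It is not a product of AS regular algebras: each factor has nonzero socle, so it would have dimension $0$ and be semisimple. There are even connected noetherian algebras of global dimension $4$ that are not AS regular [RS].

**Example 4.2.** Let
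$$A=\begin{pmatrix}k[x]&xk[x]\\0&k\end{pmatrix},\qquad \deg x=1.$$
This is the path algebra of a quiver with two vertices, a loop and one further arrow. It has global dimension $1$ and linear growth. It is left noetherian, and $\mathrm{Hom}_A(S,A)=0$.

Its second row is a simple right ideal, so $\mathrm{Hom}_{A^{op}}(S,A)\neq0$. Since AS regularity is left–right symmetric, this indecomposable algebra is not AS regular. So (F2) cannot be replaced by one-sided noetherianity or by polynomial growth.

## 5. Proof of Theorem C

We first enlarge $B$ to a graded algebra $C$ whose depth equals its global dimension. We then form a tensor algebra over $C$, modelled on Keller's Calabi–Yau completion, and apply Theorem A.

The statement is analogous to Davis's theorem that finite aspherical complexes are retracts of closed aspherical manifolds [Da]. The construction is different: it imitates repeated HNN extensions along subgroups of finite index.

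### 5.1. Tensor algebras

Let $C$ be a graded algebra. Let $V=V_{\ge1}$ be a locally finite $C$-bimodule that is projective as a right module. Then $T=T_C(V)=\bigoplus_{s\ge0}V^{\otimes_Cs}$ is a graded algebra with $T_0=C_0$. In particular, $T$ and $C$ have the same semisimple quotient $S$.

**Lemma 5.1.** *If $S$ and $V\otimes_CS$ are perfect over $C$, then $S$ is perfect over $T$, and*
$$\operatorname{pd}_TS\le\max\{\operatorname{pd}_CS,\ 1+\operatorname{pd}_C(V\otimes_CS)\}.$$
*There is a long exact sequence*
$$\cdots\to\mathrm{Ext}^i_T(S,T)\to\mathrm{Ext}^i_C(S,T)\xrightarrow{\ \varphi^i\ }\mathrm{Ext}^i_C(V\otimes_CS,T)\to\mathrm{Ext}^{i+1}_T(S,T)\to\cdots$$
*in which $\varphi^i$ is given by applying the exact functor $V\otimes_C-$ and then the multiplication $V\otimes_CT\to T$.*

*Proof.* The algebra $T=C\oplus (T\otimes_CV)$ is flat as a right $C$-module, and we have an exact sequence of $T$-modules
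$$0\to T\otimes_CV\otimes_CS\to T\otimes_CS\to S\to0.$$
This gives the first assertions.

Let $I^\bullet$ be an injective resolution of the $T$-module $T$. By flatness, its terms are injective over $C$. Applying $\mathrm{Hom}_T(-,I^\bullet)$ gives an exact sequence of complexes
$$0\to\mathrm{Hom}_T(S,I^\bullet)\to\mathrm{Hom}_C(S,I^\bullet)\to\mathrm{Hom}_C(V\otimes_CS,I^\bullet)\to0.$$
The surjection sends $f$ to the map $v\otimes s\mapsto vf(s)$. Now take cohomology. ∎

### 5.2. Raising the depth without raising the global dimension

**Proposition 5.2.** *Let $B\neq 0$ be finite-dimensional with $\operatorname{gldim}B\le m$, and put $S=B/\operatorname{rad}B$. There is a graded algebra $C$ with $C_0=B$ such that $S$ is perfect over $C$ and $\mathrm{Ext}^i_C(S,C)=0$ for $i\ne m$.*

*Proof.* For each $r=0,\dots,m$ we construct graded algebras $D\subseteq C$ with the following properties.

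- **(i)** $D_0=k$ and $C_0=B$.
- **(ii)** $C/D$ is finitely generated and projective over $D$ on each side.
- **(iii)** $k$ is perfect over $D$, with $\operatorname{pd}_Dk\le r$ and $\mathrm{Ext}^i_D(k,D)=0$ for $i<r$.
- **(iv)** $S$ is perfect over $C$, with $\operatorname{pd}_CS\le m$.

By (ii), $C$ is finitely generated and projective over $D$ on each side. By (iii) and induction on length, every finite-dimensional $D$-module $M$ is perfect with $\operatorname{pd}_DM\le r$, and
$$\mathrm{Ext}^i_D(M,P)=0\quad\text{for $i<r$ and every projective $D$-module }P.\tag{8}$$

For $r=0$, take $D=k$ and $C=B$. Given $D\subseteq C$ for some $r<m$, put
$$W=(D\oplus C/D)(-1),\qquad V=(C\otimes_DC)(-1),$$
$$D'=T_D(W),\qquad C'=T_C(V).$$
The bimodules $W$ and $V$ are finitely generated and projective on each side, over $D$ and $C$ respectively. We verify (i)–(iv) for $D'$, $C'$ and $r+1$. Property (i) is clear.

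*Property (ii).* Define a $D$-bimodule map $W\to V$ by
$$(a,\bar c)\mapsto a\otimes1+1\otimes c-c\otimes1.$$
Together with $D\subseteq C$, it induces an algebra map $D'\to C'$. The induced maps $C\otimes_DW\to V$ and $W\otimes_DC\to V$ are bijective. Their inverses are, respectively,
$$c\otimes c'\mapsto cc'\otimes(1,0)+c\otimes(0,\overline{c'}),$$
$$c\otimes c'\mapsto(1,0)\otimes cc'-(0,\bar c)\otimes c'.$$
By induction on $s$, it follows that
$$C\otimes_DW^{\otimes_D s}\cong V^{\otimes_C s}\cong W^{\otimes_D s}\otimes_DC.$$
So the multiplication maps $C\otimes_DD'\to C'$ and $D'\otimes_DC\to C'$ are bijective.

The inclusion $D\subseteq C$ splits on each side, so $D'\to C'$ is injective. Its cokernel is $(C/D)\otimes_DD'$ as a right $D'$-module, and $D'\otimes_D(C/D)$ as a left $D'$-module. Both are finitely generated and projective.

*Property (iii).* The module $W\otimes_Dk$ is finite-dimensional. By Lemma 5.1, $k$ is perfect over $D'$, of projective dimension at most $r+1$.

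Since $D'$ is left projective over $D$, (8) and the long exact sequence give $\mathrm{Ext}^i_{D'}(k,D')=0$ for $i<r$. They also identify $\mathrm{Ext}^r_{D'}(k,D')$ with the kernel of the composite
$$\mathrm{Ext}^r_D(k,D')\to\mathrm{Ext}^r_D(W\otimes_Dk,\,W\otimes_DD')\to\mathrm{Ext}^r_D(W\otimes_Dk,\,D').$$
The first map is injective because $D(-1)$ is a bimodule summand of $W$. The second is injective because $W\otimes_DD'$ is a left $D$-module summand of $D'$. So the kernel is zero.

*Property (iv).* We have $V\otimes_CS=(C\otimes_DS)(-1)$. This is perfect over $C$ of projective dimension at most $r\le m-1$, because $S$ is a finite-dimensional $D$-module and $C$ is right flat over $D$. Lemma 5.1 gives (iv).

Now take the pair $D\subseteq C$ obtained for $r=m$. For a finite-dimensional $C$-module $M$, there is an exact sequence
$$0\to M'\to C\otimes_DM\to M\to0$$
of finite-dimensional $C$-modules. By (8),
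$$\mathrm{Ext}^i_C(C\otimes_DM,C)=\mathrm{Ext}^i_D(M,C)=0\qquad(i<m).$$
So for $i<m$, the group $\mathrm{Ext}^i_C(M,C)$ is a quotient of $\mathrm{Ext}^{i-1}_C(M',C)$. Induction on $i$, for all $M$ at once, shows that it vanishes. For $i>m$, the group $\mathrm{Ext}^i_C(S,C)$ vanishes by (iv). ∎

### 5.3. Completion

**Proposition 5.3.** *Let $C$ be a graded algebra whose semisimple quotient $S$ is perfect, and suppose that $\mathrm{Ext}^i_{C^{op}}(S,C)=0$ for $i\ne m$. Then there is an AS regular algebra $A$ of dimension $m+1$ with $A_0=C_0$. If $S$ is separable, $A$ can be taken to be Calabi–Yau.*

*Proof.* **Step 1: the bimodule.** Let $I^\bullet$ be an injective resolution of the bimodule $C$. Its terms are injective on each side. Consider the complex of bimodules
$$\Theta=\mathrm{Hom}_{C^{op}}(C^*,I^\bullet)=\mathrm{RHom}_{C^{op}}(C^*,C).$$

Choose $c$ such that $\mathrm{Ext}^m_{C^{op}}(S,C)$ lies in degrees $\ge-c$. The module $C^*$ is the union of the submodules $(C/C_{\ge r})^*$. The successive quotients $C_r^*$ are finite-dimensional and lie in degree $-r$. Hence $\mathrm{Ext}^i_{C^{op}}(C_r^*,C)$ vanishes for $i\neq m$. For $i=m$, it is locally finite and lies in degrees $\ge r-c$.

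Now $\Theta$ is the degreewise inverse limit of the complexes $\mathrm{Hom}_{C^{op}}((C/C_{\ge r})^*,I^\bullet)$. The transition maps are surjective, and the cohomology stabilizes in each internal degree. Therefore $\Theta\cong U[-m]$ for a locally finite bimodule $U$ lying in degrees $\ge-c$.

For a left module $X$ there is a natural map
$$\Theta\otimes_CX\to\mathrm{Hom}_{C^{op}}(X^*,I^\bullet),\qquad f\otimes x\mapsto\big(\xi\mapsto f(\xi_x)\big),$$
where $\xi_x(a)=\xi(ax)$. It is bijective when $X$ is finitely generated projective. So for perfect complexes $X$ we have a natural isomorphism
$$U\otimes^L_CX\cong\mathrm{RHom}_{C^{op}}(X^*,C)[m].\tag{9}$$
Taking $X=S$ gives $\mathrm{Tor}^C_1(U,S)=0$, so $U$ is projective as a right module.

Put $V=U(-c-1)$ and $A=T_C(V)$. Then $V=V_{\ge1}$, so $A$ is a graded algebra with $A_0=C_0$.

**Step 2: regularity.** Finite-dimensional left and right $C$-modules are perfect. By (9) and biduality, $V\otimes_CS$ is perfect and
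$$\mathrm{RHom}_C(V\otimes_CS,C)\cong S^*(c+1)[-m].\tag{10}$$

The functor $(-)^*$ is fully faithful on complexes with finite-dimensional total cohomology, and $\mathrm{RHom}_{C^{op}}(-,C)$ is fully faithful on perfect complexes. So (9) also shows that
$$V\otimes_C-\colon\ \mathrm{Ext}^i_C(S,Y)\longrightarrow\mathrm{Ext}^i_C(V\otimes_CS,\,V\otimes_CY)\tag{11}$$
is bijective for every finite-dimensional $Y$.

The same holds for every bounded below, locally finite $Y$. Indeed, fix an internal degree. As $S$ and $V\otimes_CS$ are perfect, both sides of (11) vanish in that degree for the module $Y_{\ge s}$ when $s\gg0$. So in that degree we may replace $Y$ by the finite-dimensional module $Y/Y_{\ge s}$.

Take $Y=A$, and recall that $A=C\oplus(V\otimes_CA)$. We find that each map $\varphi^i$ of Lemma 5.1 is injective, with cokernel $\mathrm{Ext}^i_C(V\otimes_CS,C)$. Hence
$$\mathrm{Ext}^{i+1}_A(S,A)\cong\mathrm{Ext}^i_C(V\otimes_CS,C)\qquad\text{for all }i\in\mathbb Z.$$
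By (10), $\mathrm{Ext}^*_A(S,A)$ is finite-dimensional and concentrated in degree $m+1$. By Lemma 5.1, $\operatorname{gldim}A<\infty$. Theorem A now shows that $A$ is AS regular of dimension $m+1$.

**Step 3: the separable case.** If $S$ is separable, then $C$ is homologically smooth, because $S$ is also perfect [RR, Theorem 3.10]. Let $P_\bullet$ be a projective bimodule resolution of $C$. Since $C$ is locally finite and bounded below, the graded space $\mathrm{Hom}_k(C^*,C)$ equals $C\otimes_kC$. Adjunction gives
$$\Theta\cong\mathrm{Hom}_{C^{op}}(C^*\otimes_CP_\bullet,C)\cong\mathrm{Hom}_{C^e}(P_\bullet,C\otimes_kC)=\mathrm{RHom}_{C^e}(C,C^e).$$

We use Keller's theorem [Ke, Theorem 4.8]. It states that if $C$ is homologically smooth and $\theta$ is a cofibrant bimodule resolution of $\mathrm{RHom}_{C^e}(C,C^e)[d-1]$, then the dg algebra $T_C(\theta)$ is homologically smooth and $d$-Calabi–Yau as a bimodule.

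For $d=m+1$, we may take $\theta$ to be a projective bimodule resolution of $U$. Since $U$ is right projective, $T_C(\theta)\to T_C(U)$ is a quasi-isomorphism. As an ungraded algebra, $T_C(U)$ is $A$. So $A$ is Calabi–Yau of dimension $m+1$. ∎

### 5.4. End of the proof

Suppose $\operatorname{gldim}B<d$. Apply Proposition 5.2 to $B^{op}$ with $m=d-1$. Then apply Proposition 5.3 to the opposite of the resulting algebra. This proves the existence statements in (1) and (2). The converse in (1) follows from $\operatorname{gldim}A_0\le\operatorname{gldim}A$.

It remains to prove necessity in (2). Let $A$ be Calabi–Yau of dimension $d\ge1$. By the Reyes–Rogalski theorem, $S$ is separable and $A$ is AS regular. We must show that $\operatorname{gldim}A_0<d$, and we may assume that $A$ is indecomposable. We use the notation of Section 3.

By Van den Bergh duality [RR, Proposition 4.12], there are isomorphisms of ungraded right modules
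$$\mathrm{Ext}^d_A(L_i,A)\cong L_i^*\otimes_A\mathrm{Ext}^d_{A^e}(A,A^e)\cong L_i^*\cong R_i.$$
So $\sigma$ is the identity and $N=\operatorname{diag}(t^{-\ell_i})$. By (2), $\ell_i=\ell_j$ whenever $e_iAe_j\ne0$. Hence all the $\ell_i$ equal one integer $\ell$.

The dual of the minimal resolution of $L_i$ is the minimal resolution of $R_i(\ell)$. So the $d$-th term of the former is $Ae_i(-\ell)$, and in particular $\ell\ge0$.

Suppose $\ell=0$. Then (1) gives $H^{-1}=\varepsilon(H^{-1})^\dagger$. The left side has entries in $\mathbb Q[t]$ and the right side has entries in $\mathbb Q[t^{-1}]$. So $H$ is constant and $A$ is finite-dimensional. Then $\mathrm{Hom}_A(S,A)\ne0$, which contradicts $d\ge1$.

Thus $\ell>0$. The degree zero part of the minimal resolution of $L_i$ is a projective resolution of $L_i$ over $A_0$, and its $d$-th term is zero. Therefore $\operatorname{gldim}A_0<d$. ∎

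## References

- **[Da]** M. W. Davis, *Groups generated by reflections and aspherical manifolds not covered by Euclidean space*, Ann. of Math. 117 (1983), 293–324.
- **[Fa]** F. T. Farrell, *Poincaré duality and groups of type (FP)*, Comment. Math. Helv. 50 (1975), 187–195.
- **[HIO]** M. Herschend, O. Iyama and S. Oppermann, *$n$-representation infinite algebras*, Adv. Math. 252 (2014), 292–342.
- **[Ke]** B. Keller, *Deformed Calabi–Yau completions*, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011), 125–180.
- **[LW]** H. Li and Q.-S. Wu, *Commonly graded algebras and their homological properties*, preprint, 2025.
- **[MM]** H. Minamoto and I. Mori, *The structure of AS-Gorenstein algebras*, Adv. Math. 226 (2011), 4061–4095.
- **[MVS]** R. Martínez-Villa and Ø. Solberg, *Artin–Schelter regular algebras and categories*, J. Pure Appl. Algebra 215 (2011), 546–565.
- **[RR]** M. L. Reyes and D. Rogalski, *Graded twisted Calabi–Yau algebras are generalized Artin–Schelter regular*, Nagoya Math. J. 245 (2022), 100–153; arXiv:1807.10249.
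- **[RR2]** M. L. Reyes and D. Rogalski, *Growth of graded twisted Calabi–Yau algebras*, J. Algebra 539 (2019), 201–259.
- **[RRZ]** M. Reyes, D. Rogalski and J. J. Zhang, *Skew Calabi–Yau algebras and homological identities*, Adv. Math. 264 (2014), 308–354.
- **[RS]** D. Rogalski and S. J. Sierra, *Some projective surfaces of GK-dimension 4*, Compos. Math. 148 (2012), 1195–1237.
- **[SZ]** D. R. Stephenson and J. J. Zhang, *Growth of graded Noetherian rings*, Proc. Amer. Math. Soc. 125 (1997), 1593–1605.
- **[WY]** Q.-S. Wu and B. Yi, *Weighted numerical homological regularities over positively graded algebras*, arXiv:2611.30476.
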